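\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Lens spaces and homology spheres]{Lens spaces and homology spheres without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto and Larson proved that a connected sum of lens spaces which is rational homology cobordant to an integral homology sphere must bound a rational homology ball. Their argument rests on Lisca's classification of the sums of lens spaces that bound such balls. We give a short proof that uses Donaldson's theorem but no part of the classification. The balls are built directly from lattice embeddings, by tubing together projective lines in a connected sum of copies of $\CP$.
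\end{abstract}
\maketitle

\section{Introduction}

Integral homology spheres and lens spaces are two basic sources of elements in the smooth rational homology cobordism group $\Theta^3_\Q$. The former make up the image of the natural map $\psi\colon\Theta^3_\Z\to\Theta^3_\Q$, and the latter generate a subgroup $\mathcal L$. The purpose of this note is to give a simple proof of the main theorem of \cite{AL}, which says that these two subgroups are independent.

\begin{thm}[Aceto--Larson]\label{thm:intro}
$\psi(\Theta^3_\Z)\cap\mathcal L=0$.
\end{thm}

Thus the task is to produce a rational homology ball for a sum of lens spaces, given only a rational homology cobordism from that sum to an unknown integral homology sphere.

The proof in \cite{AL} has two steps. A gluing argument and Donaldson's theorem embed the lattice of a linear plumbing in the standard lattice of the same rank. To pass from the embedding to a ball, the authors then invoke Lisca's papers \cite{Lisca1,Lisca2}. Nearly all of the difficulty lies in this second step: Lisca sorts the embeddings into families by a long case analysis, and constructs ribbon surfaces for the corresponding links family by family. The only other proof we know, due to Aceto, Celoria and Park \cite{ACP}, gives a stronger theorem but also depends on both of Lisca's papers.

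We keep the first step and replace the second. We consider only \emph{minimal} embeddings, those in which no proper nonempty set of vertices spans a coordinate subspace. When the average weight of the vertices is less than $3$, a minimal embedding is assembled from one or two smaller ones, and a single identity, equation \eqref{eq:key}, controls the assembly. The identity shows that each stage can be carried out on embedded spheres, by tubing. Hence the plumbing itself embeds in $\#^n\CP$, where $n$ is its second Betti number, and the complement is a rational homology ball. We never need to know which lens spaces occur. Accordingly, we do not recover Lisca's explicit list, nor his ribbon disks, which are still needed for the application to 2-bridge knots in \cite{AL}.

Section \ref{sec:background} fixes conventions and records what we borrow from earlier work. Section \ref{sec:linear} contains the lattice arguments, Section \ref{sec:spheres} constructs the spheres, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:intro}.

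\section{Background}\label{sec:background}

All manifolds are smooth, compact and oriented. A cobordism $W$ between rational homology spheres $Y_0$ and $Y_1$ is a \emph{rational homology cobordism} if $H_*(W,Y_i;\Q)=0$ for $i=0,1$; by duality it is enough to check one value of $i$. We work with positive definite forms, and $\Z^n$ has orthonormal basis $e_1,\dots,e_n$. Apart from textbook topology, the only result we use without proof is the following, in which the fundamental group is arbitrary.

\begin{theorem}[Donaldson \cite{Don}]\label{thm:don}
If a closed $4$-manifold $M$ has positive definite intersection form, then $H_2(M;\Z)/\mathrm{Tors}$ has an orthonormal basis.
\end{theorem}

For coprime $p>q>0$ there is a unique expansion
\[
\frac pq=[a_1,\dots,a_k]:=a_1-\frac{1}{[a_2,\dots,a_k]},\qquad a_i\geq2.
\]
The linear plumbing of disk bundles over $S^2$ with Euler numbers $a_1,\dots,a_k$ is positive definite, has determinant $p$, and has boundary $-L(p,q)=L(p,p-q)$. Taking boundary connected sums, we obtain a positive definite filling $P(L)$ of every connected sum $L$ of lens spaces. Let $I(L)$ be the sum of $a_i-3$ over all the spheres of $P(L)$. If $L$ has $c$ summands, then
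\begin{equation}\label{eq:dual}
I(L)+I(-L)=-2c.
\end{equation}
This is \cite[Lemma 2.6]{Lisca1}, and it has a quick proof. We may take $c=1$ and induct on $p$. Write $p/(p-q)=[b_1,\dots,b_l]$. If $p=2$, both expansions are $[2]$. Otherwise we may assume $p>2q$, so that $a_1\geq3$ and $b_1=2$. The two expansions for the pair $(p-q,q)$ are then $[a_1-1,a_2,\dots,a_k]$ and $[b_2,\dots,b_l]$, and they give the same total.

Several other ingredients of our argument have earlier sources.
\begin{itemize}
\item From Lisca \cite{Lisca1} we take the quantity $I$, the use of $I<0$ to find a coordinate involved in at most two vectors, the contraction of that coordinate, and the practice of excluding configurations by counting dimensions. Part (1) of Proposition \ref{prop:realize} is a version of the lower bound on $I$ in \cite[Corollary 5.4]{Lisca1}.
\item The configuration in Lemma \ref{lem:split}(b) is a pair of complementary legs, as in Lisca's bad components. It is known that such legs can be removed by a rational homology cobordism; see \cite[Section 3]{Lisca2}, \cite[Proposition 3.1]{Lec} and \cite{Ace}.
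\item Stipsicz, Szab\'o and Wahl \cite{SSW} construct rational homology balls as complements of plumbings in connected sums of projective planes. Ballinger \cite{Bal} uses such complements to fill lens spaces by manifolds with $b_2=1$. Tubing two surfaces together along a third is classical.
\item Lemma \ref{lem:embed} and its proof are due to Aceto and Larson \cite{AL}.
\end{itemize}
What we add is the decomposition in Lemma \ref{lem:contract} and its use in Proposition \ref{prop:realize}. Together they take the place of the classification.

\section{Preliminaries on linear sets}\label{sec:linear}

The \emph{norm} of $v\in\Z^n$ is $|v|^2=v\cdot v$, and $\spn{T}$ denotes the rational span of a set $T$. A \emph{coordinate subspace} is the span of some of the $e_i$. Orthogonal projection onto such a subspace preserves $\Z^n$. A \emph{chain} is a sequence $v_1,\dots,v_k\in\Z^n$ with $v_i\cdot v_{i+1}=\pm1$ and $v_i\cdot v_j=0$ for $|i-j|>1$.

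\begin{lemma}\label{lem:chain}
Let $v_1,\dots,v_k$ be a chain.
\begin{enumerate}
\item If $v_1\neq0$ and $|v_i|^2\geq2$ for $i>1$, then the chain is linearly independent.
\item If the chain is linearly dependent, then it spans a coordinate subspace and $\sum|v_i|^2\leq3(k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change signs so that $v_i\cdot v_{i+1}=-1$. Then (1) follows from
\[
\Big|\sum c_iv_i\Big|^2\geq\sum_{i<k}(c_i-c_{i+1})^2+c_k^2.
\]
For (2) we induct on $k$. If $k=1$ then $v_1=0$. If $k>1$ then no $v_i$ is zero, so by (1) some $v_i$ is a unit vector. Delete it and project the other vectors to $v_i^\perp$. The result is a dependent chain of length $k-1$, and the sum of the norms has dropped by at most $3$. The old span is the sum of the new span and the coordinate line $\spn{v_i}$.
\end{proof}

A \emph{linear set} is a union of mutually orthogonal chains, called its \emph{components}, in which all norms are at least $2$, except that a component may consist of a single unit vector. Linear sets are independent by Lemma \ref{lem:chain}, and their subsets are linear. We put
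\[
I(S)=\sum_{v\in S}(|v|^2-3).
\]
A nonempty linear set $S$ is \emph{full} if $\spn S$ is a coordinate subspace, or equivalently if its vectors together involve at most $|S|$ coordinates. We may then regard $S$ as a subset of $\Z^{|S|}$. A full set is \emph{minimal} if it has no proper full subset. In the language of matrix theory, this says that the matrix with rows $S$ is fully indecomposable.

\begin{lemma}\label{lem:split}
Let $S$ be full and let $T\subsetneq S$ be minimal. Then one of the following holds.
\begin{enumerate}
\item[(a)] $S\setminus T$ is full and orthogonal to $T$.
\item[(b)] $I(T)<0$, and $T\cup\{w\}$ is a component of $S$ for some $w\notin T$. Moreover $w=f+u$, where $f\in\spn T$ is a unit vector and $u\neq0$ is orthogonal to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\setminus T$ is orthogonal to $T$, it spans the orthogonal complement of $\spn T$ in $\spn S$, and (a) holds. Otherwise let $w\in S\setminus T$ have a neighbor in $T$. Let $T'$ be the union of the one or two components of $T$ adjacent to $w$, and let $f\in\Z^n$ be the projection of $w$ to $\spn T$. Both $f$ and $T'$ are orthogonal to $T\setminus T'$, so $f\in\spn{T'}$. Replacing $w$ by $f$ in the chain $T'\cup\{w\}$ therefore gives a dependent chain.

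By Lemma \ref{lem:chain}(1), $f$ is a unit vector and is not an end of this chain. By Lemma \ref{lem:chain}(2), $T'$ is full and $I(T')\leq-1$. Hence $T'=T$, and $T$ has exactly two components, both adjacent to $w$. The same would be true of any other vector of $S\setminus T$ with a neighbor in $T$, and this would create a cycle in $S$. So $T\cup\{w\}$ is a component. Finally, $u=w-f$ is nonzero because $|w|^2\geq2$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:contract}
Let $S\subset\Z^n$ be minimal, with $|S|=n\geq2$ and $I(S)<0$. Then some basis vector $e$ is involved in exactly two vectors of $S$, which up to sign are
\[
s=e+x,\qquad t=e+y,\qquad x,y\in e^\perp.
\]
They can be labeled so that $S'=(S\setminus\{s,t\})\cup\{y\}$ is built from $r\in\{1,2\}$ minimal sets $T_i$, with $y\in T_1$, as follows.
\begin{itemize}
\item If $r=1$, then $S'=T_1$.
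\item If $r=2$, then $T_1\perp T_2$, and $S'$ is obtained from $T_1\cup T_2$ by replacing one vector $u\in T_2$ with $w=f+u$, where $f\in\spn{T_1}$ is a unit vector.
\end{itemize}
In both cases $x=\sum_{i=1}^r x_i$ with nonzero integer vectors $x_i\in\spn{T_i}$, and
\begin{equation}\label{eq:key}
I(S)+2=\sum_{i=1}^r\big(I(T_i)+2\big)+\sum_{i=1}^r\big(|x_i|^2-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{v\in S}|v|^2<3n$, some basis vector $e$ has $\sum_{v\in S}(v\cdot e)^2\leq2$. By minimality $e^\perp$ cannot contain $n-1$ vectors of $S$, so $e$ is involved in exactly two of them, with coefficients $\pm1$. Minimality also shows that $S$ contains no unit vector, so $x,y\neq0$. Choose the labels so that $|x|\leq|y|$.

We claim that $x\cdot y\neq0$. Otherwise $s\cdot t=1$, and replacing $s,t$ by $x,y$ cuts their component into two orthogonal chains, ending in $x$ and $y$ respectively. Lemma \ref{lem:chain}(1) then gives $n$ independent vectors in $e^\perp$, which is absurd.

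If $y$ is a unit vector, the claim gives $x=\pm y$, so $\{s,t\}$ is full, $S=\{s,t\}$ and $S'=\{y\}$. If not, then $|y|^2\geq2$, and $y$ pairs with $S\setminus\{s,t\}$ just as $t$ does. Either way $S'$ is a full linear set spanning $e^\perp$. Since $S$ is minimal,
\begin{equation}\label{eq:y}
\text{every full subset of $S'$ contains $y$.}
\end{equation}

Let $T_1\subset S'$ be minimal, so that $y\in T_1$. If $T_1=S'$, put $r=1$. Otherwise put $r=2$ and apply Lemma \ref{lem:split} to $T_1\subsetneq S'$. Alternative (a) contradicts \eqref{eq:y}, so we obtain $w=f+u$ as in (b). Let
\[
T_2=\big(S'\setminus(T_1\cup\{w\})\big)\cup\{u\}.
\]
The vectors of $T_2$ other than $u$ are orthogonal to $T_1$ and to $w$, hence to $u$. So $T_2$ is a linear set having $\{u\}$ as a component. It is full, as it spans the orthogonal complement of $\spn{T_1}$ in $e^\perp$. By \eqref{eq:y}, every full subset of $T_2$ contains $u$. A minimal set $T\subsetneq T_2$ could therefore satisfy neither alternative of Lemma \ref{lem:split}: (a) fails because $u\notin T_2\setminus T$, and (b) fails because $u\in T$ has no neighbors. Thus $T_2$ is minimal.

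Let $x_i$ be the projection of $x$ to $\spn{T_i}$. Then $x_1\neq0$, since $x_1\cdot y=x\cdot y$. If $r=2$ and $x_2=0$, then $(T_1\setminus\{y\})\cup\{s,t\}$ would be a full subset of $S$ omitting $w$; so $x_2\neq0$. Finally,
\[
I(S)=I(S')+|x|^2-1\qquad\text{and}\qquad I(S')=\sum_{i=1}^r I(T_i)+r-1,
\]
and these combine to give \eqref{eq:key}.
\end{proof}

\section{Spheres in connected sums of projective planes}\label{sec:spheres}

Identify $\Z^n$ with $H_2(\#^n\CP;\Z)$, so that $e_1,\dots,e_n$ are the classes of disjoint projective lines. Let $\mathcal F$ be a finite list of vectors in $\Z^n$, with repetitions allowed. We call $\mathcal F$ \emph{realizable} if the members $v$ of the longer list $\mathcal F,e_1,\dots,e_n$ can be represented by smoothly embedded spheres $F_v\subset\#^n\CP$ in general position, in such a way that any two of them, $F_v$ and $F_{v'}$, meet in exactly $|v\cdot v'|$ points.

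The empty list is realizable. Realizability is preserved by changing the sign of a member. It is also preserved by adjoining a unit vector $\pm e_i$: take a small push-off of $F_{e_i}$ that meets $F_{e_i}$ once. By taking a connected sum, we see that realizable lists in $\Z^k$ and $\Z^l$ together form a realizable list in $\Z^k\oplus\Z^l$.

We need one more operation. Say that $v$ \emph{separates} $a$ and $b$ if $(v\cdot a)(v\cdot b)<0$. To \emph{merge} two members $a,b$ of a list is to replace them with the single member $a+b$.

\begin{lemma}\label{lem:tube}
Let $a,b$ be members of a realizable list that involve no common coordinate. Suppose that at most one other member $v$ separates them, and that $|v\cdot a|=1$ if there is one. Then merging $a$ and $b$ gives a realizable list.
\end{lemma}

\begin{proof}
The spheres $F_a$ and $F_b$ are disjoint, and no $e_i$ separates $a$ and $b$. Any $z$ that does not separate them satisfies $|z\cdot(a+b)|=|z\cdot a|+|z\cdot b|$. So if there is no separating member, it suffices to join $F_a$ to $F_b$, compatibly with their orientations, by a tube that misses the other spheres.

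If $v$ separates, choose an arc in $F_v$ from a point of $F_a$ to a point of $F_b$, avoiding all other intersection points. We may assume that the normal disks of $F_v$ at the endpoints lie in $F_a$ and $F_b$. Remove these two disks and insert the normal circle bundle of $F_v$ over the arc. The two intersection points have opposite signs, so the orientations match and the new sphere represents $a+b$. It meets $F_v$ in $|v\cdot b|-1=|v\cdot(a+b)|$ points, and the tube misses the other spheres.
\end{proof}

Call a linear set \emph{thin} if all entries of its vectors lie in $\{0,\pm1\}$ and no two of its vectors involve more than two common coordinates.

\begin{proposition}\label{prop:realize}
Let $S\subset\Z^n$ be minimal, with $|S|=n$. Then:
\begin{enumerate}
\item $I(S)\geq-2$;
\item if $I(S)=-2$, then $S$ is thin;
\item if $I(S)<0$, then $S$ is realizable.
\end{enumerate}
\end{proposition}

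\begin{proof}
We prove the three statements together by induction on $n$, and we may assume $I(S)<0$. If $n=1$, then $S=\{\pm e_1\}$ and all three hold. For $n\geq2$ we use the notation of Lemma \ref{lem:contract}; when $r=1$, everything involving $T_2$, $x_2$, $f$, $u$ or $w$ is to be omitted. By induction every term on the right of \eqref{eq:key} is nonnegative, which proves (1).

If $I(S)=-2$, all these terms vanish, so each $T_i$ is thin and each $x_i$ is a unit vector. The set $S\setminus\{s\}$ arises from the thin set $T_1\cup T_2$ by adding $e$ to $y$ and $f$ to $u$. It is still thin, since $e$ is a new coordinate and $u$ had no coordinate in common with any vector of $T_1$. The remaining vector $s=e+\sum x_i$ has $r+1\leq3$ nonzero entries, all $\pm1$. When $r=2$, no other vector involves all three of these coordinates, because $t$ is the only one involving $e$, and $t\cdot x_2=0$. This proves (2).

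For (3), the right side of \eqref{eq:key} is at most $1$. Hence, for each $i$, we have $I(T_i)<0$ and either
\[
|x_i|^2=1,\qquad\text{or}\qquad |x_i|^2=2\ \text{ and }\ I(T_i)=-2.
\]
By induction $T_i$ is realizable in $\Z^{|T_i|}$, and we claim that the list $T_i,x_i$ is too. In the first case we are just adjoining a unit vector. In the second, $T_i$ is thin and $x_i=a+b$ for orthogonal unit vectors $a,b$, which we adjoin. A vector $v\in T_i$ separating them has $v\cdot a=-v\cdot b=\pm1$. Two such vectors would have no further common coordinate, so their product would be $\pm2$, which is impossible in a linear set. Thus Lemma \ref{lem:tube} lets us merge $a$ and $b$, proving the claim.

Taking a connected sum and adjoining unit vectors, we find that the list
\[
T_1,\ x_1,\ f,\qquad T_2,\ x_2,\qquad e,\ e
\]
is realizable in $\Z^n$. Each of its members lies in one of the mutually orthogonal coordinate subspaces $\spn{T_1}$, $\spn{T_2}$, $\spn e$. Now perform the following merges, in order.
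\[
\begin{array}{c|c|c}
a,\ b& a+b&\text{only possible separating member}\\ \hline
f,\ u& w&\text{none}\\
e,\ y& t&\text{none}\\
x_1,\ x_2& x& w,\ \text{with }|w\cdot x_1|=|f\cdot x_1|\leq1\\
e,\ x& s& t,\ \text{with }t\cdot e=1
\end{array}
\]
The bound in the third row holds because $|x_1|^2\leq2$. Lemma \ref{lem:tube} applies at each step, and the final list is $S$.
\end{proof}

\section{Lens spaces cobordant to homology spheres}\label{sec:main}

We begin with the gluing argument of \cite{AL}.

\begin{lemma}\label{lem:embed}
Let $L$ be a connected sum of lens spaces that is rational homology cobordant to an integral homology sphere $Y$. Then the intersection lattice of $P(L)$ embeds in $\Z^n$, where $n=b_2(P(L))$.
\end{lemma}

\begin{proof}
Let $W$ be the cobordism, and put $X=P(L)\cup W$ and $X'=P(-L)\cup-W$. These manifolds have boundaries $Y$ and $-Y$, and they have the same rational intersection forms as the two plumbings. Since $H_1(Y;\Z)=H_2(Y;\Z)=0$, the intersection lattice of $X\cup_YX'$ is the orthogonal sum of those of $X$ and $X'$. It has an orthonormal basis by Theorem \ref{thm:don}. A unit vector in an orthogonal sum of positive definite integral lattices lies in one of the summands. Hence $H_2(X;\Z)/\mathrm{Tors}$ is the standard lattice $\Z^n$, and the inclusion $P(L)\subset X$ gives the embedding.
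\end{proof}

Every element of $\mathcal L$ is represented by a connected sum of lens spaces, so Theorem \ref{thm:intro} amounts to the next statement.

\begin{theorem}
If a connected sum $L$ of lens spaces is rational homology cobordant to an integral homology sphere, then $L$ bounds a smooth rational homology ball.
\end{theorem}

\begin{proof}
We induct on $|H_1(L;\Z)|$, starting with $L=S^3$. Suppose $L\neq S^3$. The statement does not depend on the orientation of $L$, so by \eqref{eq:dual} we may assume $I(L)<0$. By Lemma \ref{lem:embed}, the spheres of $P(L)$ give a full linear set $S$ with $I(S)<0$. All of its norms are at least $2$, and its components correspond to the summands of $L$.

Let $U\subset S$ be a smallest full union of components with $I(U)<0$, and let $T\subset U$ be minimal. If $T\neq U$, then alternative (a) of Lemma \ref{lem:split} cannot hold for $T\subsetneq U$, since one of $T$ and $U\setminus T$ would contradict the choice of $U$. So there are two possibilities, and in each we define a union $C$ of components of $S$ and a $4$-manifold $D$.
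\begin{enumerate}
\item[(i)] $T=U$. Put $C=T$ and $D=B^4$.
\item[(ii)] Lemma \ref{lem:split}(b) holds, with $w=f+u$. Put $C=T\cup\{w\}$, and let $D$ be the disk bundle over $S^2$ with Euler number $|u|^2$.
\end{enumerate}
Write $L=L_C\#L'$, where $L_C$ consists of the summands belonging to $C$, and let $Z=D\,\#\,(\#^{|T|}\CP)$.

In both cases $I(T)<0$, so Proposition \ref{prop:realize} provides spheres in $\#^{|T|}\CP$ for the vectors of $T$ and for the basis vectors of $\spn T$. In case (ii), form the connected sum $Z$ at a point of $F_f$ lying on no other sphere and a point of the zero section of $D$, so that these two spheres are summed as well. The resulting sphere $F_w$ has self-intersection $1+|u|^2=|w|^2$, and it meets $F_v$ in $|f\cdot v|=|w\cdot v|$ points for each $v\in T$. Thus in either case the spheres $F_v$, $v\in C$, have the self-intersections and geometric intersections of the spheres of $P(L_C)$. A regular neighborhood of their union, with its components joined along arcs, is a copy of $P(L_C)$ in the interior of $Z$.

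The classes of these spheres are independent and there are $b_2(Z)$ of them. Both $P(L_C)$ and $Z$ have homology only in degrees $0$ and $2$, so $H_*(Z,P(L_C);\Q)=0$. By excision, $Z\setminus\operatorname{int}P(L_C)$ is a rational homology cobordism from $L_C$ to $\partial D$, which is $S^3$ or a lens space. Writing $\det$ for the Gram determinant, we have
\[
|H_1(L_C;\Z)|=\det C=\det T\cdot|H_1(\partial D;\Z)|.
\]
Here $\det T>1$, because $T$ is a nonempty union of chains with all norms at least $2$. So $L$ is rational homology cobordant to $\partial D\#L'$, a connected sum of lens spaces with smaller first homology. By induction that manifold bounds a rational homology ball, and therefore so does $L$.
\end{proof}

\begin{thebibliography}{SSW08}

\bibitem[Ace20]{Ace}
P.~Aceto, \emph{Rational homology cobordisms of plumbed manifolds}, Algebr. Geom. Topol. \textbf{20} (2020), no.~3; arXiv:1502.03863.

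\bibitem[ACP20]{ACP}
P.~Aceto, D.~Celoria and J.~Park, \emph{Rational cobordisms and integral homology}, Compos. Math. \textbf{156} (2020); arXiv:1811.01433.

\bibitem[AL18]{AL}
P.~Aceto and K.~Larson, \emph{Knot concordance and homology sphere groups}, Int. Math. Res. Not. IMRN (2018); arXiv:1605.07878.

\bibitem[Bal22]{Bal}
W.~Ballinger, \emph{Configurations of spheres in $\#^n\mathbb{CP}^2$}, arXiv:2209.12851.

\bibitem[Don87]{Don}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[Lec19]{Lec}
A.~G. Lecuona, \emph{Complementary legs and rational balls}, Michigan Math. J. \textbf{68} (2019); arXiv:1701.01980.

\bibitem[Lis07a]{Lisca1}
P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem[Lis07b]{Lisca2}
P.~Lisca, \emph{Sums of lens spaces bounding rational balls}, Algebr. Geom. Topol. \textbf{7} (2007), 2141--2164.

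\bibitem[SSW08]{SSW}
A.~I. Stipsicz, Z.~Szab\'o and J.~Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. \textbf{1} (2008), 477--517.

\end{thebibliography}

\end{document}
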